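\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\cS}{\mathcal S}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{T}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Rem}[lem]{Remark}

\begin{document}

\title[Surface braid group representations]{Representations of Surface Braid Groups of Small Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Artin braid group $B_n$ has a faithful representation of dimension $n(n-1)/2$. We show that no representation of this order of size is faithful for the braid group $B_n(\Sigma)$ of an orientable surface of genus $g\ge1$. For $n$ large, a faithful complex representation of $B_n(\Sigma)$ has dimension at least $c_g\,n^{g+2}$. For all $n$ and $g$ it has dimension at least $2^{\min(g,\lfloor n/6\rfloor)}$, and the irreducible representations below this dimension come from logarithmically many strands. Both lower bounds also hold for mapping class groups of surfaces with $n$ marked points.
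\end{abstract}
\maketitle

\section{Introduction.}

Bigelow \cite{big} and Krammer \cite{kra} proved that the Lawrence--Krammer representation of $B_n$, of dimension $n(n-1)/2$, is faithful. Let $\Sigma$ be a compact connected orientable surface of genus $g\ge1$, with or without boundary. An and Ko \cite{anko} extended the homological construction of this representation to surface braid groups, but over a non-commutative group ring (see also \cite{bps}). This leaves the question whether $B_n(\Sigma)$ has a faithful complex representation of comparable size: quadratic in $n$ for a fixed surface, or at least polynomial in $n$ and $g$.

We answer both forms of the question in the negative. A faithful complex representation $V$ of $B_n(\Sigma)$ must satisfy
\begin{enumerate}
\item $\dim V\ge n^{g+2}/(13\cdot 53^g)$ for $n\ge n_0(g)$ (Theorem \ref{T:main});
\item $\dim V\ge 2^{\min(g,\lfloor n/6\rfloor)}$ for all $n$ (Theorem \ref{T:exp}).
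\end{enumerate}
Theorem \ref{T:exp} also describes the irreducible representations below the second bound. We do not decide whether faithful representations exist, and we do not claim that the exponent $g+2$ is attained.

The earlier lower bounds known to us come from the subgroup $B_n$. They are linear in $n$ and do not involve $g$. One follows from Formanek's classification \cite{form} of the irreducible representations of dimension at most $n-1$ (see \cite{but}), and Brevidelli \cite{bre} has one for the pure braid group. For the whole mapping class group of a surface with at most one marked point, Kim and Wan \cite{kw} proved that the dimension of a faithful representation grows faster than any polynomial in $g$. Their proof uses Dehn twists about non-separating curves, which are not braids.

Our proofs are organized around the following invariant. An {\it arc} is a simple path which joins two marked points and meets no others. The half twist along an arc $\alpha$ is denoted by $\sig_\alpha$. Disjoint arcs have no common endpoints.

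\begin{defi}
A {\bf system} of size $k$ is a sequence $\cS=(\alpha_1,\gamma_1,\dots,\alpha_k,\gamma_k)$ of $2k$ pairwise disjoint arcs. For a representation $V$ of $B_n(\Sigma)$ put
$$W(\cS)=(\sig_{\alpha_1}-\sig_{\gamma_1})\cdots(\sig_{\alpha_k}-\sig_{\gamma_k})V.$$
The {\bf level} of $V$ is the largest size of a system with $W(\cS)\neq0$.
\end{defi}

A representation of level $k$ has dimension of order at least $n^k$. On $W(\cS)$ the loops of the remaining points around the arcs act by commuting operators, whose eigenvalues we call charges. If the charges are trivial, an irreducible representation kills all Brunnian braids. In positive genus the charges generate a finite group, say of order $d$, and this costs a factor $d^g$ in the dimension. On the other hand, replacing each strand by $d$ parallel strands makes the charges trivial. So faithfulness forces $d$ to be of order at least $n/k$. It also forces $k\ge2$, and this gives the exponent $g+2$.

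Some of the ingredients are borrowed. Kim and Wan study the last non-zero product of commuting differences for Dehn twists, and Lemma \ref{lem:count} adapts the proof of \cite{kw}, Proposition 2.3. The factor $d^g$ comes from the Heisenberg relation familiar from anyons on surfaces \cite{ein}. Intersections of the images of neighboring generators are used as in \cite{sys}, and the case of level one relies on results of \cite{sys}, \cite{form} and \cite{moo}.

Section 2 collects standard facts. Section 3 contains the basic properties of the level, and section 4 treats trivial charges. In section 5 we bring in the handles and prove (2). Section 6 deals with cabling. In section 7 we dispose of level one and prove (1).

\section{Notation and preliminary results}

Representations are non-zero, complex and finite-dimensional, and we use the same letter for a braid and its operator. We write $B=B_n(\Sigma)$. The marked points lie in a disc $D\subset\Sigma$, whose braid group $B_n$ has standard generators $\sig_1,\dots,\sig_{n-1}$ and pure subgroup $P_n$. For $g\ge1$ the group $B_n$ embeds in $B$, and also in the mapping class group of $\Sigma$ with $n$ marked points \cite{pr1,pr2}. In sections 2, 3 and 4 we also allow $\Sigma=D$.

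A {\it push} is a braid which moves one marked point, or one arc, along a loop and keeps the other points at rest. A push of $p$ {\it around} a point or an arc $x$ follows a simple loop bounding a disc which contains $x$ and no other marked points in its interior. The loop is oriented so that a push around a point is the square of a half twist. We use the following standard facts (see \cite{birm,bel}).

\begin{itemize}
\item[(F1)] Braids with disjoint supports commute, and $b\sig_\alpha b^{-1}=\sig_{b(\alpha)}$. Any two sequences of $s$ disjoint arcs are related by a braid. In particular, $\dim W(\cS)$ depends only on the size of $\cS$.
\item[(F2)] $B$ is generated by the $\sig_i$ and the pushes of the first point along loops which miss a disc containing the other points. For $n\ge2$ the quotient of $B$ by the subgroup generated by all half twists is $H_1(\Sigma)$.
\item[(F3)] Let two simple closed curves meet transversally in one point. Let $P$ be the push of a point or an arc $x$ along the first, and $Q$ the push of a point $p$ along the second. Then $PQP^{-1}Q^{-1}$ is a push of $p$ around $x$, or its inverse.
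\item[(F4)] The commutator subgroup of $B_5$ is perfect \cite{gl}, and it is the normal closure of $\sig_1\sig_3^{-1}$.
\end{itemize}

A pure braid is {\it Brunnian} if it becomes trivial when any one strand is deleted. The Brunnian braids form a normal subgroup. Let $F\subset P_n$ be the group of pushes of the last point in $D$. It is free of rank $n-1$ and normal in $P_n$, and for $n\ge3$ its centralizer in $P_n$ is the center of $B_n$.

In a non-abelian free group, a finite intersection of non-trivial normal subgroups is again non-abelian free. Applying this to the normal closures of the generators of $F$, we see that for $n\ge3$ the Brunnian subgroup of $B_n$ contains a non-abelian free group.

\begin{defi}
A representation of $B$ or of $B_n$ is {\bf degenerate} if some element of $P_n$ which is not central in $B_n$ acts trivially.
\end{defi}

The next lemma is a well-known argument (compare \cite{long}).

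\begin{lem}\label{lem:ext}
Let $n\ge3$. If $V$ has a filtration by $B_n$-submodules with degenerate quotients, then $V$ is degenerate.
\end{lem}

\begin{proof}
The kernel of $B_n$ on each quotient contains a non-central pure braid $b$, and hence the non-trivial subgroup $[b,F]$ of $F$. So the intersection of all these kernels with $F$ is non-abelian free. It acts on $V$ by unitriangular matrices, so some term of its derived series acts trivially.
\end{proof}

\section{The level of a representation.}

Throughout this section $V$ is a representation of $B$ of level $k$.

\begin{lem}\label{lem:count}
Let $r=\lfloor n/5\rfloor$. Then $\dim V\ge2^{\min(k,r)}$. If $k\le r$, then $\dim V\ge2^k\binom rk$.
\end{lem}

\begin{proof}
We may assume that $s=\min(k,r)\ge1$. Take $r$ disjoint discs with five marked points each. Let $N_i$ be the commutator subgroup of the braid group of the $i$-th disc, and let $I_i$ be the span of the operators $b-1$, $b\in N_i$. Since $N_i$ is perfect, $I_i^2=I_i$. Hence $J=I_1\cdots I_s$ satisfies $J^2=J$. Also $J\neq0$, because $\sig_\alpha-\sig_\gamma=(\sig_\alpha\sig_\gamma^{-1}-1)\sig_\gamma$ and $s\le k$.

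Thus $J$ is not nilpotent, so it acts non-trivially on some composition factor $E_1\otimes\dots\otimes E_r$ of $V$ under $(B_5)^r$. For $i\le s$ the group $N_i$ acts non-trivially on $E_i$, so $\dim E_i\ge2$. This proves the first claim.

Let $k\le r$. Whenever $N_i$ acts non-trivially on $E_i$, so does the operator $\sig_1-\sig_3$ of the $i$-th disc, by (F4). As the level is $k$, this happens for exactly $k$ indices. Braids permute the discs arbitrarily, so every $k$-element set of indices arises from some composition factor. These factors are pairwise non-isomorphic, and each has dimension at least $2^k$.
\end{proof}

Fix a system $\cS$ of size $k$. A marked point or an arc is {\it free} if it is disjoint from $\cS$. Let $G(\cS)\subset B$ be the image of the braid group of the free points in $\Sigma\setminus\cS$. Let $C(\cS)$ be generated by $G(\cS)$ and the pushes of arcs of $\cS$ along simple closed curves which miss the other arcs and the free points. This group commutes with $\sig_\alpha$ for every $\alpha\in\cS$, so it preserves $W(\cS)$.

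\begin{lem}\label{lem:central}
Suppose that there are at least five free points. Then the following hold on $W(\cS)$.

(a) All half twists along free arcs act by the same operator $z$.

(b) For $\alpha\in\cS$, all pushes in $G(\cS)$ of a free point around $\alpha$ act by the same operator $\ell_\alpha$. The operators $z$ and $\ell_\alpha$ commute with $C(\cS)$.

(c) Let $b\in G(\cS)$ be a pure braid supported in a disc which contains or misses each arc of $\cS$. Then $b$ acts as $z^{2e}\prod\ell_\alpha^{e_\alpha}$. Here $e$ is the sum of the linking numbers of the pairs of free strands, and $e_\alpha$ is the sum of the winding numbers of the free strands around $\alpha$.
\end{lem}

\begin{proof}
Two disjoint free arcs $\beta,\beta'$ extend $\cS$ to a system of size $k+1$, so $\sig_\beta=\sig_{\beta'}$ on $W(\cS)$. There are at least four standard half twists in $G(\cS)$, so they all act by one operator $z$. The pushes in (F2) commute with the third of them, so $z$ commutes with $G(\cS)$. All half twists along free arcs are conjugate in $G(\cS)$. This proves (a).

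A push of a free point $p$ around $\alpha$ is supported in a disc containing only $\alpha$ and $p$. By (F2), $G(\cS)$ is generated by half twists and by pushes of another free point along loops which generate $H_1(\Sigma\setminus\cS)$. These loops can be chosen to miss the disc. So on $W(\cS)$ our push commutes with $G(\cS)$. All pushes of free points around $\alpha$ are conjugate in $G(\cS)$, so they act by one operator. Conjugation by $C(\cS)$ permutes these pushes, and it permutes the half twists along free arcs. This proves (b).

The braid in (c) is a product of pushes of free points around free points and around arcs, and of their inverses. The numbers $e$ and $e_\alpha$ count these factors with signs.
\end{proof}

\begin{defi}
A {\bf charge} of $V$ is a joint eigenvalue $(\lam;\mu_\alpha)$ of the commuting operators $z$ and $\ell_\alpha$, $\alpha\in\cS$, on $W(\cS)$. Its {\bf order} is the order of the subgroup of $\C^*$ generated by $\lam^2$ and all the $\mu_\alpha$. A charge of order $1$ is called {\bf trivial}.
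\end{defi}

By (F1) the charges do not depend on the choice of $\cS$.

\section{Representations with a trivial charge}

\begin{T}\label{T:triv}
Let $V$ have level $k$ and a trivial charge, and let $n\ge6k+5$. After multiplying $V$ by a character of $B$ which is trivial on Brunnian braids, the following holds. There are a set $X$ of $6k$ marked points and a non-zero vector which is fixed by every braid that keeps $X$ at rest.
\end{T}

\begin{proof}
Multiplying by the sign character if necessary, we may assume that the charge is $(1;1,\dots,1)$. By (F2), $G=G(\cS)$ acts on the corresponding joint eigenspace through $H_1(\Sigma\setminus\cS)$. The loops around the arcs act trivially, so it acts through $H_1(\Sigma)$. Choose a common eigenvector $w$. After multiplying $V$ by a character of $H_1(\Sigma)$, we have a vector $0\ne w\in W(\cS)$ fixed by $G$.

{\it Step 1.} Let $\beta,\tau$ be disjoint arcs which miss all arcs of $\cS$ except one. Suppose that there are disjoint free arcs $\beta',\tau'$ which miss $\beta$ and $\tau$. Then
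\begin{equation}\label{eq:two}
(\sig_\beta-1)(\sig_\tau-1)w=(\sig_\beta-\sig_{\beta'})(\sig_\tau-\sig_{\tau'})w=0.
\end{equation}
The first equality holds since $\sig_{\beta'}$ and $\sig_{\tau'}$ fix $w$. For the second, note that $w$ lies in the image of the product of the $k-1$ differences which do not involve the exceptional arc. Together with our two differences, these form a system of size $k+1$.

{\it Step 2.} Choose disjoint discs $D_\alpha$, $\alpha\in\cS$, each containing $\alpha$ and one free point. Let $X$ be the set of the $6k$ points in these discs. Let $s_\alpha=\sig_\alpha$ and $t_\alpha$ be the standard generators of the braid group of $D_\alpha$. Choose a maximal subset $T$ of $\cS$ such that
$$w'=\prod_{\alpha\in T}(t_\alpha^2-1)\,w\neq0.$$
The braids supported outside the discs belong to $G$ and commute with the $t_\alpha$, so they fix $w'$. They realize all permutations of the points outside $X$. It remains to show that $w'$ is fixed by all pushes of any point $p\notin X$.

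The group of these pushes is generated by those which miss the discs, together with three pushes for each $\alpha$, which we now describe. Enlarge $D_\alpha$ to a disc containing $p$, still disjoint from the other discs and marked points. Its braid group has standard generators $s=s_\alpha$, $t=t_\alpha$ and $r$. Put $t'=tst^{-1}$. The pushes of $p$ around the three points of $D_\alpha$ are
$$y_1=r\,t'^2r^{-1},\qquad y_2=r\,t^2r^{-1},\qquad y_3=r^2.$$
Their product $y_1y_2y_3=rts^2tr$ moves $p$ around $D_\alpha$, so it fixes $w'$. The braids $r$ and $t'^2t^2=ts^2t$ belong to $G$, so they fix $w$. Write $Y$ for the product of the factors of $w'$ with indices other than $\alpha$. It commutes with $s,t,r$.

{\it Step 3.} Let $\alpha\notin T$. Then $w'=Yw$ is fixed by $r$ and by $t'^2t^2$. It is fixed by $t^2$ since $T$ is maximal. Hence it is fixed by $y_1,y_2,y_3$.

Let $\alpha\in T$. Since $t^2w=t'^{-2}w$, we have two expressions
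$$w'=Y(t^2-1)w=Y(t'^{-2}-1)w.$$
Conjugation by $rt$ takes the pair $(s,r)$ to $(rt'r^{-1},t)$. Conjugation by $t$ takes it to $(t',trt^{-1})$. So both pairs consist of half twists along disjoint arcs. At least four marked points lie outside all the discs, so \eqref{eq:two} applies to both pairs.

The first expression now shows that $rt'r^{-1}$ fixes $w'$, and the second that $trt^{-1}=r^{-1}tr$ fixes $w'$. The squares of these braids are $y_1$ and $y_2'=y_3^{-1}y_2y_3$. Since $y_1y_3y_2'=y_1y_2y_3$ fixes $w'$, so does $y_3$, and then so does $y_2$.
\end{proof}

\begin{cor}\label{cor:brun}
If the representation in Theorem \ref{T:triv} is irreducible, then all Brunnian braids act trivially.
\end{cor}

\begin{proof}
A Brunnian braid becomes trivial when the strands outside $X$ are deleted. By the Fadell--Neuwirth sequence it has a representative which keeps $X$ at rest. So the Brunnian subgroup has a non-zero fixed vector. It is normal, so its fixed subspace is a submodule.
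\end{proof}

\section{In positive genus the charges have finite order.}

\begin{lem}\label{lem:heis}
Let $V$ have level $k$, let $1\le h\le g$, and let $n-4k\ge\max(5,2h)$. Then every charge has finite order $d$, and $\dim V\ge d^h$. If $k\le r=\lfloor(n-h)/5\rfloor$, then
$$\dim V\ge d^h\,2^k\binom rk.$$
\end{lem}

\begin{proof}
Let $W_0\subset W(\cS)$ be the joint eigenspace of the charge $(\lam;\mu_\alpha)$. It is invariant under $C(\cS)$. Choose $h$ disjoint one-holed tori which miss $\cS$. In the $i$-th of them choose curves $a_i,b_i$ meeting once, with a free point $p_i'$ on $a_i$ and another free point $p_i$ on $b_i$. Let $Q_i$ be the push of $p_i$ along $b_i$. The $Q_i$ commute. Let $\Theta\subset(\C^*)^h$ be the set of their joint eigenvalues on $W_0$.

The push of $p_i'$ along $a_i$ commutes with $Q_j$ for $j\ne i$. By (F3), on $W_0$ it conjugates $Q_i$ to $\lam^{\pm2}Q_i$. Similarly, push an arc $\alpha\in\cS$ along a curve which meets $b_i$ once and misses the other $b_j$. This commutes with the other $Q_j$, and on $W_0$ it conjugates $Q_i$ to $\mu_\alpha^{\pm1}Q_i$. So the finite non-empty set $\Theta$ is invariant under multiplication of any one coordinate by $\lam^2$ or $\mu_\alpha$. Hence $d$ is finite and $|\Theta|\ge d^h$.

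For $\theta\in\Theta$ let $V^\theta$ be the generalized joint eigenspace of the $Q_i$ in $V$. Take a disc which misses the $b_i$ and contains $\cS$ and all marked points except the $p_i$. Its braid group $B_{n-h}$ preserves all generalized joint eigenspaces. Since $W(\cS)\cap V^\theta\neq0$, the $B_{n-h}$-module $V^\theta$ has level $k$. Now apply Lemma \ref{lem:count} to each $V^\theta$.
\end{proof}

Let $B_{m,n-m}(\Sigma)\subset B$ be the stabilizer of a set of $m$ marked points. Deleting the other strands maps it onto $B_m(\Sigma)$.

\begin{T}\label{T:exp}
Let $K=\min(g,\lfloor n/6\rfloor)$, and let $V$ be a representation of $B_n(\Sigma)$ with $\dim V<2^K$.

1) If $V$ is irreducible, then it is a quotient of
$$\chi\otimes\operatorname{Ind}_{B_{m,n-m}(\Sigma)}^{B_n(\Sigma)}E,$$
where $\chi$ is a character, $m\le6\log_2\dim V$, and $E$ is an irreducible representation of $B_m(\Sigma)$. All Brunnian braids act trivially on $V$.

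2) In any case $V$ is degenerate. In particular, it is not faithful.
\end{T}

\begin{proof}
1) By Lemma \ref{lem:count} the level satisfies $k\le\log_2\dim V<K$. Hence $n\ge6k+6$ and $n-4k\ge2K+4$. Lemma \ref{lem:heis} with $h=K$ gives $d^K<2^K$, so the charges are trivial. Apply Theorem \ref{T:triv} and put $m=6k$. The braids which keep $X$ at rest form the kernel of $B_{m,n-m}(\Sigma)\to B_m(\Sigma)$. So their fixed subspace is a non-zero $B_m(\Sigma)$-module. Take an irreducible submodule $E$ and use Frobenius reciprocity. The last claim is Corollary \ref{cor:brun}.

2) Apply 1) to the composition factors, and use Lemma \ref{lem:ext}.
\end{proof}

\begin{Rem}
The threshold $2^g$ in 1) is optimal. Let $\Sigma$ have one boundary component, and let $n\ge6g+2$. The group $B$ maps onto a Heisenberg group, in which all half twists become one central element $\sig$ and $[a_i,b_i]=\sig^2$ \cite{bps}. This group has an irreducible representation of dimension $2^g$ with $\sig^2=-1$. But in a representation of the form 1) with $m\le n-2$, the square of a half twist has the eigenvalue $1$.
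\end{Rem}

\section{Cabling makes the charges trivial.}

In this section $V$ is an irreducible representation of $B$ of level $k$, with $n\ge4k+5$ and with a charge of finite order $d$.

For a system $\cS$ of size $k$, let $W^d(\cS)\subset W(\cS)$ be the generalized joint eigenspace on which $z^{2d}$ and all $\ell_\alpha^d$ are unipotent. It is non-zero. Place the marked points $1,\dots,n$ on a line in $D$. Choose disjoint nested circles $c_1,\dots,c_n$ in $D$ such that $c_i$ passes through the point $i$ and encloses the points $1,\dots,i-1$. We call a system {\it reduced} if it misses $c_i$ for every free point $i$.

\begin{lem}\label{lem:span}
$V$ is the sum of the spaces $W^d(\cS)$ over the reduced systems of size $k$.
\end{lem}

\begin{proof}
The sum over all systems of size $k$ is a non-zero submodule, so it is $V$. We show that each $W^d(\cS)$ lies in the sum over the reduced systems. We put the arcs in general position and use induction on the number of points in which their interiors cross the circles.

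Suppose that $\cS$ crosses $c_i$, where $i$ is free. Follow $c_i$ from the point $i$ to the first crossing. Say it lies on the arc $\alpha$, which is paired with $\gamma$ in $\cS$. Cut $\alpha$ at this crossing, and extend both halves alongside $c_i$ to the point $i$. This gives two arcs $\alpha',\alpha''$. Replacing $\alpha$ by either of them, we get systems $\cS',\cS''$ with fewer crossings.

The arcs $\alpha,\alpha',\alpha''$ lie in a disc $Y$ with three marked points which misses the other arcs of $\cS$. The half twist $\sig_\alpha$ is the conjugate of $\sig_{\alpha'}$ by $\sig_{\alpha''}^{\pm1}$. So $\sig_\alpha\sig_\gamma^{-1}$ lies in the group generated by $\sig_{\alpha'}\sig_\gamma^{-1}$ and $\sig_{\alpha''}\sig_\gamma^{-1}$. Let $U$ be the image of the product of the other $k-1$ differences. It is invariant under all these half twists. Therefore
\begin{align*}
W(\cS)=(\sig_\alpha\sig_\gamma^{-1}-1)U&\subseteq(\sig_{\alpha'}\sig_\gamma^{-1}-1)U+(\sig_{\alpha''}\sig_\gamma^{-1}-1)U\\
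&=W(\cS')+W(\cS'').
\end{align*}

Outside $Y$, choose a half twist along a free arc, a push of a free point around each arc of $\cS$ other than $\alpha$, and a push of a free point around $Y$. These braids lie in $G(\cS)\cap G(\cS')\cap G(\cS'')$. On each of the three spaces they act as $z$, as the operators $\ell$ of the unchanged arcs, and as $z^2$ times the operator $\ell$ of the arc in $Y$. So they commute on the sum of the three spaces. Taking generalized eigenspaces of their appropriate powers, we get $W^d(\cS)\subseteq W^d(\cS')+W^d(\cS'')$.
\end{proof}

\begin{T}\label{T:cable}
If $n\ge(24k+5)d$, then $V$ is degenerate.
\end{T}

\begin{proof}
Put $m=24k+5$. Let $\kappa:B_m\to B_{md}\subseteq B_n$ be the injective homomorphism which replaces every strand by $d$ parallel strands. The $j$-th {\it cable} consists of the points $(j-1)d+1,\dots,jd$. We regard $V$ as a $B_m$-module through $\kappa$. Put
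$$s_j=\kappa(\sig_j),\qquad L_j=\kappa(\sig_{j-1}\cdots\sig_2\sig_1^2\sig_2\cdots\sig_{j-1}),\qquad L_1=1.$$
The braids $L_1,\dots,L_m$ commute.

Let $\cS$ be a reduced system of size $k$. Call a cable free if all its points are free. At most $4k$ cables are not free. For any run of consecutive free points, $\cS$ misses the annulus between the first and the last of their circles. This has two consequences, by Lemma \ref{lem:central}.

First, if the cables $j$ and $j+1$ are free, then $s_j$ is a product of $d^2$ half twists along free arcs. So it acts on $W(\cS)$ as $z^{d^2}$. Consider the product
$$\prod_{i=0}^{4k}(s_{4i+1}-s_{4i+3}).$$
One of its commuting factors involves only free cables, so the product kills $W(\cS)$. By Lemma \ref{lem:span} it is zero on $V$.

Second, if the cable $j$ is free, then $L_j$ belongs to $G(\cS)$ and acts on $W(\cS)$ as $(z^{2f}\prod\ell_\alpha)^d$. Here $f$ is the number of free points before the cable, and $\alpha$ runs over the arcs which the cable encircles. So $L_j$ is unipotent on $W^d(\cS)$. By Lemma \ref{lem:span},
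\begin{equation}\label{eq:nil}
\prod_{j\in J}(L_j-1)\ \text{ is nilpotent on $V$ whenever } |J|=4k+1.
\end{equation}

Now let $V'$ be a composition factor of the $B_m$-module $V$. By the first consequence its level $k'$ is at most $4k$, so $m\ge6k'+5$. Let $(\lam;\mu_\alpha)$ be a charge of $V'$. We show that it is trivial.

Suppose that $k'\ge1$, and fix an arc $\alpha$ of the system for $V'$. By (F1) we may assume that $\alpha$ is the straight arc between the points $1$ and $2$, and that the other arcs are straight arcs on the last $4k'-2$ points. On a joint eigenvector, $L_j$ then acts by $\mu_\alpha\lam^{2(j-3)}$ for $3\le j\le m-4k'+2$. There are at least $8k+5$ such indices. By \eqref{eq:nil}, at most $4k$ of these eigenvalues differ from $1$. So two consecutive ones are equal to $1$, whence $\lam^2=\mu_\alpha=1$. If $k'=0$, then $L_j$ acts by $\lam^{2(j-1)}$, and the same count gives $\lam^2=1$.

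By Corollary \ref{cor:brun}, applied to the disc, the Brunnian subgroup of $B_m$ acts trivially on every $V'$. So it acts on $V$ by unitriangular matrices. It contains a non-abelian free group, and some term of the derived series of that group acts trivially. The image of this term under $\kappa$ is a non-abelian subgroup of $P_n$.
\end{proof}

\section{Representations of level one and the main theorem}

\begin{lem}\label{lem:one}
For $n\ge15$, every representation of $B$ of level at most $1$ is degenerate.
\end{lem}

\begin{proof}
By Lemma \ref{lem:ext} it is enough to treat an irreducible representation $V$ of $B_n$ of level at most $1$. If the level is $0$, the image is cyclic. Let the level be $1$. Take the system formed by the arcs of $\sig_1$ and $\sig_3$, and an eigenvector $w$ of $z$. After multiplying $V$ by a character we have $\sig_aw=w$ for $a\ge5$. This is harmless, since the braids which we find in the kernel have exponent sum zero. Put $A_i=\sig_i-1$.

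Call a vector $u$ {\it local} if $A_au=0$ for all $a$ outside some set of four consecutive integers. Thus $w$ is local. Let $u$ be local and $|i-j|\ge2$. Since $n\ge15$, there are $a,b$ outside that set such that $i,j,a,b$ pairwise differ by at least $2$. Then
$$A_iA_ju=(\sig_i-\sig_a)(\sig_j-\sig_b)u=0.$$
In particular, $A_ju$ is local. So the local vectors span $V$, and $A_iA_j=0$ for $|i-j|\ge2$. By (F1), $(\sig_\alpha-1)(\sig_\beta-1)=0$ for all disjoint arcs $\alpha,\beta$. Put $E=\im A_1\cap\im A_2$.

{\it Case 1: $E=0$.} Then $\im A_i\cap\im A_{i+1}=0$ for all $i$. By \cite{sys}, Lemma 3.3, if $\im A_i\cap\im A_j\neq0$ with $|i-j|\ge2$, then $A_lA_j\neq0$ for any neighbor $l=i\pm1$ with $|l-j|\ge2$. Such an $l$ exists after possibly interchanging $i$ and $j$. Hence the images of the $A_i$ pairwise intersect in zero. By \cite{sys}, Theorem 3.8, an irreducible representation with this property has dimension at most $n-1$.

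By \cite{form}, Theorem 23, $V$ is then a character, or the product of a character and a composition factor of a specialization of the reduced Burau representation. The Burau representation has a non-trivial kernel \cite{moo}, which consists of pure braids of exponent sum zero. Its non-trivial elements are not central, so $V$ is degenerate.

{\it Case 2: $E\neq0$.} A vector $u\in E$ is fixed by the half twist along any arc which misses the arc of $\sig_1$ or misses the arc of $\sig_2$. Put $a=\sig_2\sig_1\sig_2^{-1}$ and $b=\sig_2^{-1}\sig_1\sig_2$. The arcs of $\sig_3,\dots,\sig_{n-1}$ miss the arc of $\sig_1$. The arcs of $\sig_3a\sig_3^{-1}$ and $\sig_3^{-1}b\sig_3$ miss the arc of $\sig_2$. So $u$ is fixed by $a,b,\sig_3,\dots,\sig_{n-1}$.

We have $a\sig_2^2=\sig_2^2b$ and $a\sig_2a^{-1}=\sig_1$. Thus the vector $\sig_2^2u\in\im A_2$ is fixed by $a$, and so it also lies in $a(\im A_2)=\im A_1$. Hence $\sig_2^2$ preserves $E$, and we may take for $u$ an eigenvector of $\sig_2^2$. The line $\C u$ is then invariant under $\sig_1^2=a\sig_2^2a^{-1}$ and $a,\sig_3,\dots,\sig_{n-1}$. These braids generate the stabilizer of the second marked point, which contains $P_n$. So the normal subgroup $[P_n,P_n]$ fixes $u$, and therefore acts trivially on $V$.
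\end{proof}

\begin{T}[The Main Theorem]\label{T:main}
For every $g\ge1$ there is $n_0(g)$ with the following property. Let $\Sigma$ be a compact connected orientable surface of genus $g$, and let $n\ge n_0(g)$. Then every complex representation $V$ of $B_n(\Sigma)$ with
$$\dim V<\frac{n^{g+2}}{13\cdot53^g}$$
is degenerate. In particular, it is not faithful.
\end{T}

\begin{proof}
By Lemma \ref{lem:ext} it is enough to bound from below the dimension of an irreducible representation $V$ which is not degenerate. Its level $k$ is at least $2$, by Lemma \ref{lem:one}. Put $r=\lfloor(n-g)/5\rfloor$. If $k>r$, then $\dim V\ge2^r$ by Lemma \ref{lem:count}, which suffices for large $n$.

Let $k\le r$. Then $n-4k\ge n/5\ge\max(5,2g)$ for large $n$, so Lemma \ref{lem:heis} applies with $h=g$. Let $d$ be the order of a charge. By Theorem \ref{T:cable}, $d>n/(24k+5)$. Hence
$$\dim V\ \ge\ 2^k\binom rk\max\left(1,\frac n{24k+5}\right)^{g}.$$

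For $k=2$ the right hand side is at least $2r(r-1)(n/53)^g$. For large $n$ we have $2r(r-1)\ge n^2/13$, because $2/25>1/13$. For $3\le k\le g+2$ it is of order at least $n^{g+3}$. Finally, the sequence $2^k\binom rk$ is unimodal in $k$. So for $g+3\le k\le r$ it is at least $\min\bigl(2^{g+3}\binom r{g+3},\,2^r\bigr)$, which again is of order at least $n^{g+3}$.
\end{proof}

A representation of the mapping class group of $\Sigma$ with $n$ marked points pulls back to $B_n(\Sigma)$, and $B_n$ embeds in that mapping class group. So Theorems \ref{T:exp} and \ref{T:main} give

\begin{cor}
Let $\Sigma$ have genus $g\ge1$, and let $V$ be a faithful complex representation of the mapping class group of $\Sigma$ with $n$ marked points, which may be permuted. Then $\dim V\ge2^{\min(g,\lfloor n/6\rfloor)}$. If $n\ge n_0(g)$, then also $\dim V\ge n^{g+2}/(13\cdot53^g)$.
\end{cor}

\end{document}
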